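\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\cO{{\mathcal O}}
\newcommand{\red}{{\rm red}}
\newcommand{\ram}{\operatorname{ram}}

\begin{document}

\title{Canonical surfaces without symmetric differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J29, 14J60; Secondary: 14J70, 14D06.}

\begin{abstract}
We determine which minimal surfaces of general type with $K^2+14\mu\leq 3\chi-17$ have big or pseudoeffective cotangent bundle, $\mu$ being the number of $(-2)$-curves. This gives Chern class inequalities for surfaces with ample canonical bundle and a symmetric differential: $3c_1^2\geq c_2-64$ if the surface is simply connected, and the sharp bound $7c_1^2\geq 2c_2$ if it is regular and $\chi\geq48$. We also show that a canonical surface of degree $d$ in $\bP^3$ needs $\mu\geq d(d-1)$ for its resolution to carry a symmetric differential, and that no resolution of a nodal quintic carries one.
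\end{abstract}

\maketitle

\section{Introduction}

A symmetric differential on a smooth complex projective surface $Y$ is a nonzero section of $S^m\Omega_Y$ for some $m>0$. Such sections constrain the curves of $Y$ \cite{Bogo} and are related to its fundamental group \cite{BKT}, so one would like to know which surfaces of general type have them.

Several conditions are known to make $\Omega_Y$ big. The first is Bogomolov's inequality $c_1^2>c_2$. The second is the presence of many singularities on the canonical model. This idea of Bogomolov and De Oliveira \cite{BO1} was turned into a general criterion by Roulleau and Rousseau \cite{RR}, and refined in \cite{BTV,AOW}. The third is a fibration whose base is of general type, as a curve \cite{Sakai} or as an orbifold \cite{BOR}.

Much less is known about necessary conditions. Roulleau and Rousseau asked whether a big cotangent bundle forces an inequality between the Chern numbers \cite[\S5]{RR}. Without further hypotheses it does not: Brotbek, De Oliveira and Rousseau \cite{BOR} found examples on the Noether line, with at least ten $E_7$ singularities on the canonical model. They also proved that generic surfaces on that line have no symmetric differential. The same vanishing holds for smooth surfaces in $\bP^3$ \cite{Sakai}, and it was recently extended to weighted projective spaces \cite{Xu}.

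We prove here a converse to the above criteria in the region $K^2\leq3\chi-17$: unless there are many singularities, symmetric differentials can only be produced by a fibration. No genericity is assumed.

Let $X$ be a canonical surface and $Y\to X$ its minimal resolution. We write $\chi=\chi(\cO_Y)$, and $\mu$ for the number of $(-2)$-curves on $Y$, which is the total Milnor number of $X$. Given a fibration $f:Y\to B$, let $m(F)$ be the smallest multiplicity of a component of the fibre $F$. The canonical degree of Campana's orbifold base \cite{Campana} is
$$d_f=2g(B)-2+\sum_F\Big(1-\frac1{m(F)}\Big).$$

\begin{thm}\label{main}
Let $Y$ be a minimal surface of general type such that
$$K_Y^2+14\mu\leq3\chi-17.$$
Then $Y$ has a fibration $f$ in curves of genus $2$ or $3$ with the following properties.
\begin{enumerate}
\item $\Omega_Y$ is pseudoeffective if and only if $Y$ has a symmetric differential, if and only if $d_f\geq0$.
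\item $\Omega_Y$ is big if and only if $d_f>0$.
\end{enumerate}
\end{thm}

The existence of a fibration of genus $2$ or $3$ is due to Beauville and Xiao. What is new is the necessity of the conditions on $d_f$. For smooth canonical models it gives a positive answer to the question of Roulleau and Rousseau as soon as $q=0$.

\begin{thm}\label{chern}
Let $Y$ be a smooth projective surface with $K_Y$ ample and $\Omega_Y$ pseudoeffective.
\begin{enumerate}
\item Either $3c_1^2\geq c_2-64$, or a finite \'etale cover of $Y$ has a nonzero holomorphic $1$-form. In particular the inequality holds if $\pi_1(Y)$ is finite.
\item If $q(Y)=0$ and $\chi\geq48$, then $c_1^2\geq\frac27c_2$.
\end{enumerate}
Equality in $(2)$ occurs for arbitrarily large $\chi$, and the constant $\frac27$ remains optimal if $\Omega_Y$ is assumed to be big.
\end{thm}

The method consists in evaluating a symmetric differential on a well-chosen field of directions, and it has other applications. Xiao \cite{Xiao1} proved that on a fibration of slope less than $4$ every $1$-form comes from the base. The following is an analogue for symmetric differentials, in any genus.

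\begin{thm}\label{slope}
Let $f:Y\to B$ be a relatively minimal fibration of genus $g\geq2$ with $K_{Y/B}^2<4\deg f_*\omega_{Y/B}$. Suppose that each fibre is a multiple of a reduced curve and contains no rational curve $C$ with $K_Y\cdot C\leq4$. Then conclusions $(1)$ and $(2)$ of Theorem \ref{main} hold for $f$. The bound $4$ on the slope is optimal.
\end{thm}

For surfaces of degree $d$ in $\bP^3$, the criterion of \cite{RR} applies when $\mu\geq8d^2-20d$, and that of \cite{BTV} when there are more than $\frac94(2d^2-5d)$ nodes. We show that these bounds have the right order of magnitude, whatever the position of the singular points.

\begin{thm}\label{P3}
Let $X\subset\bP^3$ be a surface of degree $d\geq5$ with canonical singularities and let $Y\to X$ be its minimal resolution. If $\Omega_Y$ is pseudoeffective, then $\mu\geq d(d-1)$. If moreover all the singularities are nodes, then $\mu\geq\frac32d(d-1)$.
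\end{thm}

\begin{thm}\label{quintic}
The minimal resolution of a nodal quintic surface has no symmetric differential.
\end{thm}

Section 2 collects what we need on fibrations and gives a vanishing criterion. Theorem \ref{main} is proved in section 3, and Theorems \ref{slope}, \ref{P3} and \ref{quintic} in section 4. In section 5 we deduce Theorem \ref{chern} and say what remains open.

\section{Fibrations basics}

We refer to \cite{BHPV} for standard facts on surfaces.

\subsection{The tautological class}
Let $P\to Y$ be the bundle of tangent lines and $\xi$ its tautological class, so that $H^0(P,m\xi)=H^0(Y,S^m\Omega_Y)$. We call $\Omega_Y$ big or pseudoeffective if $\xi$ is so. Pullbacks of divisors are denoted by the same letters as the divisors themselves.

\begin{lem}\label{restrict}
Let $\alpha$ be a pseudoeffective class on $P$, let $S$ be a prime divisor, and let $s\geq0$ be maximal such that $\alpha-sS$ is pseudoeffective. Then the pullback of $\alpha-sS$ to a resolution of $S$ is pseudoeffective.
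\end{lem}

\begin{proof}
For $A$ ample and $\varepsilon>0$, write $\alpha-sS+\varepsilon A\equiv s_\varepsilon S+D_\varepsilon$, where $s_\varepsilon\geq0$ and $D_\varepsilon$ is effective and does not contain $S$. The maximality of $s$ forces $s_\varepsilon\to0$ as $\varepsilon\to0$. So the class in question is the limit of the pullbacks of the $D_\varepsilon$.
\end{proof}

\subsection{The orbifold base}
Let $f:Y\to B$ be a relatively minimal fibration of genus $g\geq2$ over a curve of genus $b$. Put $K=K_{Y/B}$ and $\chi_f=\deg f_*\omega_{Y/B}$. The divisor $K$ is nef, and
\begin{equation}\label{relative}
K^2=K_Y^2-8(g-1)(b-1),\qquad \chi_f=\chi-(g-1)(b-1).
\end{equation}
Moreover $e_f:=c_2(Y)-4(g-1)(b-1)$ equals $12\chi_f-K^2$. We will also use the slope inequality $gK^2\geq4(g-1)\chi_f$ of \cite{Xiao1}.

\begin{defn}
A component of a fibre $F$ is \emph{heavy} if its multiplicity is greater than $m(F)$. A fibre is \emph{balanced} if it has no heavy component, that is, if it is a multiple of a reduced curve.
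\end{defn}

Set $\Delta=\sum_F(1-\frac1{m(F)})F$ and $D=\sum_F(F-F_\red)$. Then $D=\Delta+D'$, where $D'$ is an effective $\bQ$-divisor supported on the heavy curves. Hence
\begin{equation}\label{conormal}
N:=f^*K_B+D\equiv d_fF+D'.
\end{equation}

By Zariski's lemma, the heavy curves have a negative definite intersection matrix. For a divisor $A$, let $A^\sharp$ be the combination of heavy curves such that $A+A^\sharp$ is orthogonal to all of them. If $A$ is nonnegative on the heavy curves, then $A^\sharp$ is effective. If $A$ is nef, then so is $A+A^\sharp$. In particular
$$K':=K+K^\sharp$$
is nef, and $K'^2=K^2+K\cdot K^\sharp$.

\subsection{Critical points}
The differential $df$ vanishes along $D$ and, residually, on a finite scheme with ideal $I$. This gives an exact sequence
\begin{equation}\label{sequence}
0\to\cO_Y(N)\to\Omega_Y\to I\otimes\cO_Y(K-D)\to0.
\end{equation}
Let $Z\to Y$ be obtained by successively blowing up the zeros of $I$ and of its weak transforms \emph{over the balanced fibres}, until $I$ becomes there the ideal of an exceptional divisor $G$. If the $e_j$ are the total transforms of the exceptional curves, then $K_{Z/Y}=\sum e_j$ and $G=\sum m_je_j$ with $m_j\geq1$. Thus $G-K_{Z/Y}$ is effective.

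For an irreducible curve $C\subset Y$, let $\tilde C\subset Z$ be its strict transform. If $C$ is horizontal, let $\ram(C)$ be the degree of the ramification divisor of $f$ on the normalization of $C$. By adjunction $\ram(C)\leq K\cdot C+C^2$, with equality if $C$ is smooth.

\begin{lem}\label{ramification}
Let $C$ be horizontal. Over the balanced fibres, the ramification divisor is at least the pullback of $D+G$ to the normalization of $C$. Equality holds if $C$ is fixed pointwise by an involution $\iota$ of $Y$ with $f\circ\iota=f$.
\end{lem}

\begin{proof}
In local coordinates, $D+G$ is defined by the ideal $(f_x,f_y)$, and the derivative of $f$ along a branch of $C$ belongs to the pullback of this ideal. In the second case, choose coordinates with $\iota(x,y)=(x,-y)$. Then $f_y$ vanishes on $C=\{y=0\}$, and $f_x(x,0)$ defines the ramification divisor.
\end{proof}

\subsection{A vanishing criterion}
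On $Z$, consider the class
$$M=K'-\Delta-G.$$
It is orthogonal to the heavy curves, near which $Z\to Y$ is an isomorphism.

\begin{prop}\label{criterion}
If $M$ is not pseudoeffective, then conclusions $(1)$ and $(2)$ of Theorem \ref{main} hold for $f$.
\end{prop}

\begin{proof}
The inclusion in (\ref{sequence}) defines a prime divisor $S\equiv\xi-N$ in $P$, birational to $Y$.

The sufficiency of the conditions on $d_f$ is known \cite{Sakai,BOR}, and we recall why. If $d_f\geq0$, a positive multiple of $f^*K_B+\Delta$ is linearly equivalent to an effective divisor. The same is then true of $N$, and this gives a symmetric differential. Suppose $d_f>0$. On a general fibre $F$, the bundle $\Omega_Y|_F$ is an extension of $K_F$ by $\cO_F$, so it is nef of positive degree. Therefore $\xi+cF$ is big for $c\gg0$. Since $\xi-d_fF\equiv S+D'$, the class $\xi$ is big.

Suppose now that one of the conclusions fails. Then $\xi-\varepsilon F$ is pseudoeffective, where either $d_f<0=\varepsilon$ or $d_f=0<\varepsilon$. Apply Lemma \ref{restrict} to this class and to $S$. Intersecting with a fibre of $P\to Y$ shows that $s\leq1$. On a resolution of $S$ dominating $Z$, the class $\xi$ is that of the invertible sheaf generated by $I\otimes\cO_Y(K-D)$. Pushing forward to $Z$ and using (\ref{conormal}), we find that
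$$(1-s)(K-D-G)+sD'+(sd_f-\varepsilon)F$$
is pseudoeffective. Note that $sd_f-\varepsilon\leq0$, strictly if $s=1$.

Let $A$ be ample on $Z$. The class $A'=A+A^\sharp$ is nef and orthogonal to the heavy curves, so intersecting with it gives
$$(1-s)\,M\cdot A'\geq(\varepsilon-sd_f)\,F\cdot A.$$
It follows that $s<1$ and that $M\cdot A=M\cdot A'\geq0$. As $A$ is arbitrary, $M$ is pseudoeffective.
\end{proof}

H\"oring and Peternell \cite{HP} use restriction to $S$ in a similar way for elliptic fibrations.

\section{Proof of Theorem \ref{main}}

We will prove the following statement about fibrations.

\begin{thm}\label{hyperelliptic}
Let $f:Y\to B$ be a relatively minimal hyperelliptic fibration of genus $2$ or $3$, whose fibres contain at most $\mu$ $(-2)$-curves in total. If $K^2+14\mu<3\chi_f$, then $M$ is not pseudoeffective.
\end{thm}

Let us first deduce Theorem \ref{main}. We use two results on a minimal surface of general type.
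\begin{itemize}
\item If $K_Y^2<3p_g-7$, the canonical map has degree $2$ onto a birationally ruled surface \cite[Th\'eor\`eme 5.5]{Beauville}. In particular $Y$ has a pencil of hyperelliptic curves.
\item If $Y$ has a pencil of hyperelliptic curves and $K_Y^2<\frac{4g}{g+1}(\chi-\frac98g-2)$, then it has one of genus at most $g$ \cite[Theorem 1]{Xiao2}.
\end{itemize}
Both apply, with $g=3$, when $K_Y^2\leq3\chi-17$. Noether's inequality $K_Y^2\geq2\chi-6$ then gives $\chi\geq11$ and $K_Y^2\geq16$. If the pencil had a base point, its general member would satisfy $F^2\geq1$ and $K_Y\cdot F\leq3$, contradicting the Hodge index theorem. So the pencil is a fibration, and by (\ref{relative})
$$K^2+14\mu-3\chi_f\leq-17-5(g-1)(b-1)<0.$$
Theorem \ref{hyperelliptic} and Proposition \ref{criterion} now give Theorem \ref{main}.

To prove Theorem \ref{hyperelliptic}, we build from the fixed curve of the hyperelliptic involution a nef class that is negative on $M$.

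\subsection{The involution}
The hyperelliptic involution $\iota$ is biregular on $Y$. Its fixed locus consists of a smooth curve $R$, with $R\cdot F=2g+2$, and of $k$ isolated points. Blow up these points and let $\pi:\hat Y\to W$ be the quotient map. The surface $W$ is smooth and is obtained from a $\bP^1$-bundle over $B$ by $\beta$ blow-ups. The isolated fixed points give $k$ $(-2)$-curves on $W$. Counting components of fibres, we get
$$\rho:=\beta-k=\sum_F\rho(F),$$
where $\rho(F)+1$ is the number of $\iota$-orbits of components of $F$. We denote by $k_0$ and $\rho_0$ the contributions to $k$ and $\rho$ of the fibres of $f$ that contain no $(-2)$-curve.

\begin{lem}\label{invariants}
We have
\begin{gather}
K\cdot R=4\chi_f+k,\qquad R^2=8\chi_f-K^2-2\rho,\label{R}\\
gK^2\geq(g-1)(4\chi_f+k)+\tfrac{2g-3}{2}(\rho_0+k_0).\label{index}
\end{gather}
\end{lem}

\begin{proof}
The holomorphic Lefschetz formula reads $8\chi(\cO_W)-4\chi=k-K_Y\cdot R$. As $\chi(\cO_W)=1-b$, this is the first equality. The second follows from $K-R=\pi^*K_{W/B}$ and $K_{W/B}^2=-\beta$.

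Write $K=\pi^*L$, where $L=K_{W/B}+\frac12\pi(R)$. This class is nef, has degree $g-1$ on the fibres, and $2L$ is integral. A reducible fibre of a smooth ruled surface contains either two $(-1)$-curves or a multiple one. We can therefore contract $W$ to a $\bP^1$-bundle $W_0$ in such a way that
$$L=L_0-\sum_{i=1}^\beta a_ie_i,\qquad 0\leq a_i\leq\tfrac{g-1}2,$$
where $L_0$ comes from $W_0$ and the $e_i$ are the total transforms of the exceptional curves. The class $2L_0+(g-1)K_{W_0/B}$ has degree zero on the fibres, so its square is zero. Since $K_{W_0/B}^2=0$, we obtain $L^2+(g-1)L\cdot K_{W/B}=\sum a_i(g-1-a_i)$. On $Y$ this reads
$$gK^2-(g-1)K\cdot R=2\sum a_i(g-1-a_i).$$
Each $e_i$ contains a $(-1)$-curve of $W$, which is the image of a component of a fibre $F$ of $f$. If $F$ has no $(-2)$-curve, then $K$ is positive on this component, and so $a_i=L\cdot e_i\geq\frac12$. There are $\rho_0+k_0$ such indices, which proves (\ref{index}).
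\end{proof}

\subsection{The singular fibres}
Let $\mu(F)$ be the number of $(-2)$-curves in $F$. We call $F$ \emph{special} if it is not balanced and $\mu(F)=0$. Let $n$ be the number of special fibres.

\begin{lem}\label{fibres}
If $g=2$, the fibres with $\mu(F)=0$ are reduced, and $\rho_0\leq k_0$. If $g=3$, a special fibre has the form $2C+A$, where $A\neq0$ is reduced, $C\not\subset A$, $K\cdot C=1$ and $C^2=-1$. Moreover $n\leq k_0$.
\end{lem}

\begin{proof}
An $\iota$-stable irreducible curve $C$ that is not contained in $R$ and avoids the isolated fixed points is a pullback from $W$. In that case $C^2$ is even.

Let $\mu(F)=0$, so that $K$ is positive on each component of $F$. Suppose $g=2$. Since $K\cdot F=2$ and $K\cdot C+C^2$ is even for every curve $C$, the fibre is reduced, with at most two components. If $\rho(F)=1$, both components are stable and have odd square. They are not in $R$, because a vertical component of $R$ has even multiplicity. Hence $F$ contains an isolated fixed point.

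Suppose that $g=3$ and that $F$ is special. Since $K\cdot F=4$, we have $F=aC+A$ with $a\in\{2,3\}$, $K\cdot C=1$, $A$ reduced and $K\cdot A=4-a$. Adjunction on the components of $A$ gives $a^2C^2=A^2\geq-3(4-a)$. Thus $a=2$ and $C^2=-1$. The curve $C$ is stable and has arithmetic genus $1$, whereas vertical components of $R$ are smooth and rational. So $C$ contains an isolated fixed point.
\end{proof}

\begin{lem}\label{sharp}
If $\mu(F)>0$, then $\rho(F)\leq(2g-2)\mu(F)$, and the part of $K^\sharp$ supported on $F$ is at most $2(g-1)^2\mu(F)\,F$.
\end{lem}

\begin{proof}
The fibre $F=\sum n_iC_i$ has at most $\mu(F)+2g-2\leq(2g-2)\mu(F)+1$ components, which gives the first bound. Let $\sum x_in_iC_i$ be the part of $K^\sharp$ on $F$. We have $x_i=0$ unless $C_i$ is heavy, and in that case
$$\sum_{j}(x_i-x_j)n_in_j\,C_i\cdot C_j=n_iK\cdot C_i.$$
Let $x<x'$ be two consecutive values of the $x_i$. Summing over the indices with $x_i\geq x'$ gives
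$$\sum_{x_i\geq x',\ x_j\leq x}(x_i-x_j)n_in_j\,C_i\cdot C_j\leq2g-2.$$
As $F$ is connected and heavy curves have $n_i\geq2$, we get $x'-x\leq g-1$. The smallest value is $0$ and there are at most $(2g-2)\mu(F)$ steps.
\end{proof}

\subsection{The nef class}
Assume that $K^2+14\mu<3\chi_f$ and that $M$ is pseudoeffective. Then $\chi_f>0$, and $K^2>0$ by (\ref{index}). We claim that
\begin{equation}\label{key}
R^2\leq K^2+7n+\big(2g+1+8g(g-1)^2\big)\mu .
\end{equation}

We may suppose $R^2>0$. The components of $R$ are disjoint, so by the Hodge index theorem one of them, say $\Gamma$, is horizontal and satisfies $\Gamma^2\geq R^2$. Let $r_F\leq2g+1$ be the contribution of a fibre $F$ to $\ram(\Gamma)$, and let $r$ be the sum of the $r_F$ over the fibres that are not balanced. Since $D=\Delta$ along balanced fibres, Lemma \ref{ramification} gives
$$G\cdot\tilde\Gamma\ \leq\ K\cdot\Gamma+\Gamma^2-r\ \leq\ (\Delta+G)\cdot\tilde\Gamma.$$
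As $\Gamma$ is smooth, $\tilde\Gamma^2=\Gamma^2-K_{Z/Y}\cdot\tilde\Gamma\geq\Gamma^2-G\cdot\tilde\Gamma$. Therefore
\begin{equation}\label{Gamma}
\tilde\Gamma^2\geq r-K\cdot\Gamma,\qquad M\cdot\tilde\Gamma\leq K^\sharp\cdot\Gamma+r-\Gamma^2.
\end{equation}

For a special fibre $F=2C+A$, put $c_F=\Gamma\cdot C\leq4$. The parts of $K^\sharp$ and $\Gamma^\sharp$ on $F$ are $C$ and $c_FC$. Define
$$u=\sum_{F\text{ special}}(r_F+c_F+c_F^2),\qquad t=1-\frac{u}{4K'^2},\qquad H=tK'+\tilde\Gamma+\Gamma^\sharp .$$
Let us check that
\begin{equation}\label{t}
t\geq0\quad\text{and}\quad tK'\cdot\Gamma\geq K'\cdot\Gamma-u.
\end{equation}
If $g=2$, then $u=0$ and there is nothing to prove. If $g=3$, then (\ref{index}) gives $3K^2\geq8\chi_f+2k+\frac32k_0$. Together with our assumption and $n\leq k_0$, this yields $\chi_f>42\mu+\frac72n$. Hence $u\leq27n\leq4K^2$, so $t\geq0$. Moreover, by (\ref{R}) and Lemma \ref{sharp},
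$$K'\cdot\Gamma\leq4\chi_f+k+4n+64\mu\leq6\chi_f+k+4n\leq4(K^2+n)\leq4K'^2.$$
This proves (\ref{t}).

The class $H$ is the sum of a nef class and of an effective divisor supported on $\tilde\Gamma$ and the heavy curves. It is orthogonal to the heavy curves, and by (\ref{Gamma}) and (\ref{t})
$$H\cdot\tilde\Gamma\geq r+K^\sharp\cdot\Gamma+\Gamma^\sharp\cdot\Gamma-u\geq0.$$
So $H$ is nef, and $M\cdot H\geq0$. Since $M\cdot K'\leq K'^2$ and $M\cdot\Gamma^\sharp=0$, we deduce from (\ref{Gamma}) that
$$\Gamma^2\leq K^2+\Big(K^\sharp\cdot(K+\Gamma)+r-\frac u4\Big).$$
The term in parentheses is a sum over the fibres that are not balanced. A special fibre contributes
$$1+\tfrac34r_F+\tfrac14c_F(3-c_F)\leq1+\tfrac{21}4+\tfrac12<7.$$
Any other one has $\mu(F)\geq1$. By Lemma \ref{sharp} and $(K+\Gamma)\cdot F\leq4g$, it contributes at most $8g(g-1)^2\mu(F)+2g+1$. This proves (\ref{key}).

We now combine (\ref{key}) with (\ref{R}) and the bound $\rho\leq\rho_0+(2g-2)\mu$. For $g=2$ we get
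$$8\chi_f-2K^2\leq2\rho_0+25\mu,$$
while (\ref{index}) and $\rho_0\leq k_0$ give $2\rho_0\leq2K^2-4\chi_f$. Thus $3\chi_f\leq K^2+\frac{25}4\mu$. For $g=3$ we get
$$8\chi_f-2K^2\leq2\rho_0+7n+111\mu,$$
while (\ref{index}) and $n\leq k_0$ give $3\rho_0+7n\leq6K^2-16\chi_f$. Thus $3\chi_f\leq K^2+\frac{111}8\mu$. Both conclusions contradict our assumption, and Theorem \ref{hyperelliptic} is proved. \qed

\section{Applications of the method}

\subsection{Fibrations of slope less than $4$}
In arbitrary genus there is no fixed curve to work with. The Zariski decomposition of $M$ takes its place.

\begin{proof}[Proof of Theorem \ref{slope}]
All fibres are balanced, so $M=K-\Delta-G$ is the class of the quotient line bundle of $\Omega_Y$ defined on $Z$ by (\ref{sequence}). The ideal $I$ is locally generated by two elements, so $-G^2$ is its colength. By (\ref{sequence}) this colength is $e_f-K\cdot\Delta$. Hence
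$$M^2=K^2-e_f-K\cdot\Delta\leq K^2-e_f.$$

Suppose that $M$ is pseudoeffective, with Zariski decomposition $M=Q+\sum a_iC_i$, where $Q$ is nef, $a_i>0$ and $Q\cdot C_i=0$. We claim that
\begin{equation}\label{rate}
-M\cdot C_i\leq K\cdot C_i\quad\text{for all }i.
\end{equation}
Granting this, we obtain
$$e_f-K^2\leq-M^2=-Q^2-\sum a_iM\cdot C_i\leq\sum a_iK\cdot C_i\leq K\cdot M\leq K^2.$$
This means $K^2\geq4\chi_f$, a contradiction, so Proposition \ref{criterion} applies.

Let us prove (\ref{rate}). If $C_i$ is contracted in $Y$, then $M\cdot C_i\geq0$, as $M|_{C_i}$ is a quotient of a trivial bundle. Otherwise write $C_i=\tilde C$ and $a=a_i$.

Suppose that $C$ is horizontal. Adjunction on $Z$ and Lemma \ref{ramification} give
$$\tilde C^2+K\cdot C+K_{Z/Y}\cdot\tilde C\geq\ram(C)\geq G\cdot\tilde C,$$
so $\tilde C^2\geq-K\cdot C$. Therefore
$$-M\cdot\tilde C\leq-a\tilde C^2\leq a\,K\cdot C.$$
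On the other hand, pushing the Zariski decomposition forward to $Y$ shows that $K\cdot C\geq aC^2$. By Lemma \ref{ramification} again,
$$-M\cdot\tilde C\leq\ram(C)-K\cdot C\leq C^2\leq a^{-1}K\cdot C.$$
One of $a$ and $a^{-1}$ is at most $1$, whence (\ref{rate}).

Suppose that $C$ is vertical. Let $C^\nu$ be its normalization, of genus $\gamma$, and let $\kappa$ be the number of zeros of the differential of $C^\nu\to Y$. A singular point of multiplicity $e$ contributes at most $e-1$ to $\kappa$, so $\kappa\leq p_a(C)-\gamma$. Since $C^2\leq0$, it follows that $K\cdot C\geq2\gamma-2+2\kappa$. On $C^\nu$, the line bundle $M$ and the image of $\Omega_Y\to\Omega_{C^\nu}$ are quotients of $\Omega_Y$ that agree generically, so they coincide. Thus $-M\cdot\tilde C=\kappa+2-2\gamma$. This is at most $K\cdot C$ if $\gamma\geq1$. If $\gamma=0$, it is at most $3+\lfloor K\cdot C/2\rfloor$, which is at most $K\cdot C$ because $K\cdot C\geq5$.

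For optimality, let $E$ be an elliptic curve and let $Y$ be the double cover of $\bP^1\times E$ branched along a general smooth curve of bidegree $(2a,2c)$, with $a,c\geq1$. The fibration over $\bP^1$ has genus $c+1$, $K^2=4ac$ and $\chi_f=ac$. Its fibres are reduced and finite over $E$, and $d_f=-2$. Yet $Y$ has a nonzero $1$-form.
\end{proof}

\subsection{Surfaces in $\bP^3$ with canonical singularities}
Here we evaluate symmetric differentials on the tangent lines through a general point of $\bP^3$. For smooth surfaces this is the geometry behind the vanishing theorems of \cite{BO2}; see also \cite{GO} for quartics. We have to control the poles that appear at the singular points.

We begin with a local fact, which is also a consequence of the computations in \cite{BTV}. A neighbourhood of a $(-2)$-curve $E$ is isomorphic to the resolution of a neighbourhood of the origin in $\bC^2/\pm1$. A section $\sigma\neq0$ of $S^m\Omega$ near $E$ therefore lifts to a power series in $x,y,dx,dy$. Let $\sigma_j$ be its nonzero homogeneous part of lowest total degree, this degree being $2j$. The lift vanishes at the origin to order $2j-m$. Let $\hat E\subset P$ be the curve of tangent lines to $E$.

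\begin{lem}\label{local}
The divisor of $\sigma$ in $P$ has multiplicity $j$ along $\hat E$. If $j<m$, then $(x\,dy-y\,dx)^{m-j}$ divides $\sigma_j$. In all cases $j\geq\frac23m$.
\end{lem}

\begin{proof}
In the chart $z=x^2$, $\theta=y/x$, the part of total degree $2i$ of $\sigma$ is
$$\sum_{0\leq a\leq\min(i,m)}c_{i,a}(\theta)\,z^{i-a}\,dz^a\,d\theta^{m-a}.$$
The curve $\hat E$ is given by $z=dz=0$, and $d\theta=x^{-2}(x\,dy-y\,dx)$. The first two assertions follow. If $j<m$, the quotient $\sigma_j/(x\,dy-y\,dx)^{m-j}$ is a polynomial of total degree $4j-2m$ and of degree $j$ in $dx,dy$. Hence $3j\geq2m$.
\end{proof}

Let $X=\{\Phi=0\}$ be as in Theorem \ref{P3} and let $h$ be the hyperplane class. For a general point $p\in\bP^3$, the section $\partial_p=\sum p_i\partial_i$ of $T_{\bP^3}(-1)$ does not vanish on $X$. It is tangent to $X_{\rm reg}$ along the polar curve
$$C_p=X\cap\{\partial_p\Phi=0\}.$$
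The base locus of these curves is the finite set $X_{\rm sing}$, so $C_p$ is reduced of degree $d(d-1)$.

Let $\sigma$ be a nonzero section of $S^m\Omega_Y\otimes\cO_Y(eh)$. The pairs $(x,p)$ with $x\in X_{\rm reg}$ and $p\neq x$ in the tangent plane at $x$ form an irreducible fourfold. Those for which $\sigma(\partial_p)$ vanishes at $x$ form a subset of dimension at most $3$. Hence, for general $p$, $\sigma(\partial_p)$ is a rational section of $\cO((e-m)h)$ on the normalization of $C_p$, nonzero on each component. Its poles lie over $X_{\rm sing}$.

\begin{lem}\label{poles}
Over a singular point with Milnor number $\mu_x$, the poles of $\sigma(\partial_p)$ have total order at most $m\mu_x$. For a node the total order is at most $\frac23m$.
\end{lem}

\begin{proof}
As $p$ is not on the tangent cone, the Weierstrass preparation theorem gives local coordinates in which $\partial_p=\partial_u$ and $X=\{u^2=\varphi(v,w)\}$. Then $C_p=\{u=0\}$ is the simple plane curve singularity $\{\varphi=0\}$. It has $r\leq3$ branches, and its delta invariant satisfies Milnor's formula $2\delta=\mu_x+r-1$.

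The involution $\iota:u\mapsto-u$ lifts to the minimal resolution. The strict transform of $C_p$ lies in the fixed locus, so it is smooth and meets the exceptional set in $r$ distinct points $y_i$. At $y_i$, choose coordinates with $\iota(s,t)=(s,-t)$, and write $u=t\,\psi(s,t^2)$. Along $\{t=0\}$, the vector $\partial_u$ is anti-invariant and $du(\partial_u)=1$, so
\begin{equation}\label{field}
\partial_p=\psi(s,0)^{-1}\partial_t .
\end{equation}
The form $\omega=du\wedge dv/\varphi_w$ generates the canonical sheaf of the resolution. The residue of $\omega/u$ along $\{t=0\}$ is therefore a unit times $ds/\psi(s,0)$. This residue is also $dv/\varphi_w$, whose poles on the normalization of $\{\varphi=0\}$ have total order $2\delta$. So the orders of the functions $\psi(s,0)$ at the points $y_i$ add up to $\mu_x+r-1$. This proves the lemma when $r=1$.

Let $r\geq2$. Each $y_i$ lies on an $\iota$-stable exceptional curve $E$. Indeed, otherwise $\iota$ would reverse an edge of the dual graph, which is a tree, and $y_i$ would be the only fixed point in the exceptional set. The fixed locus is smooth, so $E$ is not fixed pointwise, and its tangent line at $y_i$ is spanned by $\partial_t$. The arc $s\mapsto((s,0),[\partial_t])$ in $P$ thus starts on $\hat E$. By Lemma \ref{local}, $\sigma(\partial_t)$ vanishes at $y_i$ to order at least $\frac23m$. The order of $\psi(s,0)$ is at least $1$ at each $y_i$, so the poles have total order at most
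$$m\big(\mu_x+r-1-\tfrac23r\big)=m\big(\mu_x-1+\tfrac r3\big).$$
This is at most $m\mu_x$, and it equals $\frac23m$ for a node.
\end{proof}

\begin{proof}[Proof of Theorem \ref{P3}]
The class $\xi+ch$ is big for $c\gg0$. If $\xi$ is pseudoeffective, then $\xi+\varepsilon h$ is big for every $\varepsilon>0$, so there are sections $\sigma$ as above with $e/m$ arbitrarily small. The poles of $\sigma(\partial_p)$ have total order at least $(m-e)d(d-1)$. We conclude by Lemma \ref{poles}.
\end{proof}

\subsection{Nodal quintics}
Theorem \ref{P3} leaves out the quintics with at least $30$ nodes, among them those of Togliatti with $31$. To treat them we use the invariants of binary forms, as in Bogomolov's work on unstable bundles.

\begin{proof}[Proof of Theorem \ref{quintic}]
Let $X$ be a quintic with $\ell$ nodes, and let $\sigma\neq0$ be a section of $S^m\Omega_Y$. Take an irreducible component, dominating $X$, of the locus of directions on which $\sigma$ vanishes. The corresponding lines of $\bP^3$ sweep out an irreducible variety containing $X$. Since $X$ is not covered by lines, this variety is $\bP^3$. Thus, for general $p$, the section $\sigma(\partial_p)$ has a zero on $X_{\rm reg}$. Lemma \ref{poles} gives $20m<\frac23m\ell$, that is, $\ell>30$.

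We now work on the orbifold $\mathcal X$ attached to $X$, where $K_{\mathcal X}=h$ and $h\cdot C_p=20$. In the chart $\bC^2$ at a node, $C_p$ has two smooth branches, each counted with weight $\frac12$. Hence, if an orbifold line bundle $A$ has a nonzero section vanishing to order at least $n_x$ in the chart at each node $x$, then
\begin{equation}\label{bezout}
\sum_x n_x\leq A\cdot C_p.
\end{equation}
Let $\nu_x$ be the order of $\sigma$ in the chart at $x$. By Lemma \ref{local}, $\nu_x\geq m/3$.

Suppose first that, at a general point, the binary form $\sigma$ has no root of multiplicity greater than $m/2$. By Hilbert's criterion, some $SL_2$-invariant of degree $i>0$ does not vanish on $\sigma$. It defines a section of $\frac{im}2K_{\mathcal X}$ with $n_x\geq im/3$. Then (\ref{bezout}) gives $\ell\leq30$, a contradiction.

So there is a root of multiplicity $a>m/2$. Being unique, it defines a saturated subsheaf $\mathcal N\subset\Omega_{\mathcal X}$ of rank one. In the chart at $x$, this sheaf is generated by a $1$-form $\eta$ of some order $\epsilon_x\geq0$, and $\sigma=\eta^a\tau$ with $\tau$ holomorphic. We have
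\begin{equation}\label{nu}
\nu_x\geq\max(m/3,\ 2a-m).
\end{equation}
Indeed, if $\epsilon_x\geq1$ then $\nu_x\geq a$. If $\epsilon_x=0$, then $\sigma_j$ is divisible by the $a$-th power of a linear form in $dx,dy$, and Lemma \ref{local} forces $j\geq a$.

Applying the map $\wedge\,\eta:\Omega_{\mathcal X}\to K_{\mathcal X}\otimes\mathcal N^{-1}$ to $\tau$, we obtain a nonzero section of $(m-a)K_{\mathcal X}+(2a-m)\mathcal N$. Its order at $x$ is at least $(\nu_x-a\epsilon_x)+(m-a)\epsilon_x$. By (\ref{bezout}),
$$\sum\nu_x\leq20(m-a)+(2a-m)\Big(\mathcal N\cdot C_p+\sum\epsilon_x\Big).$$
Next, $\eta(\partial_p)$ is a rational section of $-\mathcal N-h$ on $C_p$. In (\ref{field}), the function $\psi(s,0)$ has a double zero in the chart $\bC^2$, while $\partial_t$, being tangent to the exceptional curve, vanishes at the origin. So $\partial_p$ has at most a simple pole on each branch. As in the first paragraph, $\eta(\partial_p)$ has a zero on $X_{\rm reg}$. Hence $-\mathcal N\cdot C_p-20>\sum(\epsilon_x-1)$, and therefore
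$$\sum\nu_x<20(2m-3a)+(2a-m)\ell .$$
If $3a\geq2m$, this contradicts (\ref{nu}). If $3a<2m$, then (\ref{nu}) gives $\frac23(2m-3a)\ell<20(2m-3a)$, so $\ell<30$, again a contradiction.
\end{proof}

\section{On the geography of surfaces with symmetric differentials}

\subsection{Chern class inequalities}

\begin{prop}\label{cover}
Suppose that $K_Y$ is ample and $K_Y^2\leq3\chi-17$. Then $\Omega_Y$ is pseudoeffective if and only if some finite \'etale cover of $Y$ has a nonzero $1$-form. If this holds and $q(Y)=0$, then $3K_Y^2\geq8\chi$.
\end{prop}

\begin{proof}
The norm of a nonzero $1$-form on an \'etale cover is a symmetric differential on $Y$. Conversely, let $\Omega_Y$ be pseudoeffective and let $f$ be given by Theorem \ref{main}, so that $d_f\geq0$. By Lemma \ref{fibres}, every fibre with $m(F)>1$ is balanced, hence divisible by $m(F)$. Since $d_f\geq0$, there is a finite Galois cover $B'\to B$ with ramification indices exactly the $m(F)$, and $g(B')\geq1$. The normalization $Y'$ of $Y\times_BB'$ is \'etale over $Y$ and carries the $1$-forms of $B'$.

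If $q(Y)=0$, then $B=\bP^1$ and $f$ has multiple fibres, so $g=3$ by Lemma \ref{fibres}. The slope inequality and (\ref{relative}) for $Y'\to B'$ give $3K_{Y'}^2\geq8\chi(\cO_{Y'})$. We divide by the degree of the cover.
\end{proof}

By Noether's formula, $K_Y^2\geq3\chi-16$ is equivalent to $3c_1^2\geq c_2-64$, and $3K_Y^2\geq8\chi$ is equivalent to $7c_1^2\geq2c_2$. The first inequality implies the second when $\chi\geq48$. This proves assertions $(1)$ and $(2)$ of Theorem \ref{chern}. Their sharpness, as stated there, follows from a standard construction of genus $3$ pencils with double fibres.

\begin{example}
Let $\gamma\in\{1,2\}$ and $a\geq1$. On $\bP^1\times\bP^1$, take three general curves of bidegrees $(2\gamma+2,0)$, $(0,2)$ and $(2a,4)$. Let $Y'$ be the fibre product of the double covers branched along them. It is a smooth double cover of $B'\times\bP^1$, where $B'$ has genus $\gamma$, branched along a curve of bidegree $(4a,8)$. Its canonical bundle is ample and its $1$-forms come from $B'$.

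The three curves have no common point, so the product of the three covering involutions acts freely on $Y'$. It acts by $-1$ on the $1$-forms. The quotient $Y$ therefore has ample canonical bundle, and
$$q(Y)=0,\qquad K_Y^2=8(a+\gamma-1),\qquad\chi=3a+\gamma-1.$$
For $\gamma=1$, the surface $Y$ has a symmetric differential and $7c_1^2=2c_2$. For $\gamma=2$, its fibration over $\bP^1$ has six double fibres, so $\Omega_Y$ is big, and $7c_1^2=2c_2+48$.
\end{example}

\begin{remark}
Neither the ampleness of $K_Y$ nor the condition $q(Y)=0$ can be removed from Theorem \ref{chern}(2). The first is shown by the Horikawa surfaces of \cite{BOR}, the second by genus $2$ fibrations over a curve of genus $2$.
\end{remark}

\begin{remark}
We have not tried to optimize the constant $14$ in Theorem \ref{main}. We do not know whether $\frac13$ is the best asymptotic lower bound for $c_1^2/c_2$ in the simply connected case of Theorem \ref{chern}.
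\end{remark}

\begin{remark}
Our results do not decide whether some surface deformation equivalent to a smooth quintic has big cotangent bundle. If the canonical model of such a surface is a quintic, they show that it has total Milnor number at least $20$ and a singularity worse than a node. Barth's sextic also remains out of reach: it has $65$ nodes, while Theorem \ref{P3} excludes only the sextics with fewer than $45$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AOW} Y. D. Asega, B. De Oliveira, M. Weiss, \emph{Surface quotient singularities and bigness of the cotangent bundle}, Parts I and II; Part II: arXiv:2312.03190.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{Beauville} A. Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. 55 (1979), 121--140.

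\bibitem{Bogo} F. Bogomolov, \emph{Families of curves on a surface of general type}, Dokl. Akad. Nauk SSSR 236 (1977), 1041--1044.

\bibitem{BO1} F. Bogomolov, B. De Oliveira, \emph{Hyperbolicity of nodal hypersurfaces}, J. Reine Angew. Math. 596 (2006), 89--101.

\bibitem{BO2} F. Bogomolov, B. De Oliveira, \emph{Symmetric tensors and geometry of $\bP^N$ subvarieties}, Geom. Funct. Anal. 18 (2008), 637--656.

\bibitem{BOR} D. Brotbek, B. De Oliveira, E. Rousseau, \emph{Surfaces of general type with extremal cotangent dimension}, arXiv:2609.18798.

\bibitem{BTV} N. Bruin, J. Thomas, A. V\'arilly-Alvarado, \emph{Explicit computation of symmetric differentials and its application to quasi-hyperbolicity}, Algebra Number Theory 16 (2022), 1377--1405.

\bibitem{BKT} Y. Brunebarbe, B. Klingler, B. Totaro, \emph{Symmetric differentials and the fundamental group}, Duke Math. J. 162 (2013), 2797--2813.

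\bibitem{Campana} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004), 499--630.

\bibitem{GO} F. Gounelas, J. C. Ottem, \emph{Remarks on the positivity of the cotangent bundle of a K3 surface}, arXiv:1806.09598.

\bibitem{HP} A. H\"oring, T. Peternell, \emph{A nonvanishing conjecture for cotangent bundles}, arXiv:2006.05225.

\bibitem{RR} X. Roulleau, E. Rousseau, \emph{Canonical surfaces with big cotangent bundle}, Duke Math. J. 163 (2014), 1337--1351.

\bibitem{Sakai} F. Sakai, \emph{Symmetric powers of the cotangent bundle and classification of algebraic varieties}, Lecture Notes in Math. 732, Springer, 1979, 545--563.

\bibitem{Xiao1} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987), 449--466.

\bibitem{Xiao2} G. Xiao, \emph{Hyperelliptic surfaces of general type with $K^2<4\chi$}, Manuscripta Math. 57 (1987), 125--148.

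\bibitem{Xu} W.-Y. Xu, \emph{Symmetric differentials on weighted hypersurfaces}, arXiv:2609.27625.

\end{thebibliography}

\end{document}
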